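\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newcommand{\gd}{\operatorname{gd}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newenvironment{pf}[1][Proof]{\par\noindent{\it #1:}\ }{\hfill$\square$\par\medskip}
\begin{document}

\title{Discrete $Z^{\gamma}$ with complex exponents\\ and nonlinear networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The discrete power function $Z^\gamma$ is known to be an immersion for $0<\gamma<2$ and for $\re\gamma=1$. We prove that it is an immersion exactly when $0<\re\gamma<2$, with sharp bounds for the shapes of its quadrilaterals. The proof uses a nonlinear electrical network with complex currents. The asymptotic formula of Bobenko and Its is extended to all $\gamma\in{\bf C}\setminus2{\bf Z}$. We also prove the conjecture of Agafonov and Bobenko that their maps $Z^K$ are immersed for all positive integers $K$.
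\end{abstract}

\section{Introduction}

Schramm's orthogonal circle patterns \cite{Schramm} and the more general discrete conformal maps of Bobenko and Pinkall \cite{BPdis} are nonlinear discretizations of holomorphic functions. Their equations can be solved step by step from initial data, but the resulting lattice usually folds over itself. Deciding that a given solution never folds is a global problem. The standard example is the discrete power function introduced in \cite{B,BPD}.

We write the points of ${\bf Z}^2_+$ as $z=n+im$ with $n,m\ge0$. The number $\ell(z)=n+m$ is the {\it level} of $z$, and $z$ is even or odd according to its level. For a map $f:{\bf Z}_+^2\to{\bf C}$ put
$$
u_z=f_{z+1}-f_z,\qquad v_z=f_{z+i}-f_z,\qquad Q_z=(f_z,f_{z+1},f_{z+1+i},f_{z+i}).
$$
The map is {\it discrete conformal} if each quadrilateral $Q_z$ has cross-ratio $-1$, that is,
\begin{equation}
u_zu_{z+i}+v_zv_{z+1}=0. \label{q}
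\end{equation}
We call $Q_z$ nondegenerate if its vertices are distinct and not collinear. They then lie on a circle in cyclic order, so $Q_z$ is strictly convex. It is {\it positive} or {\it negative} according to the sign of $\im(v_z/u_z)$.

\begin{definition}
A discrete conformal map is an immersion if its quadrilaterals are nondegenerate and any two with a common edge have disjoint interiors. Equivalently, they are all positive or all negative.
\end{definition}

\begin{definition}\label{defZ}
For $0<\gamma<2$ the map $Z^\gamma$ is the solution of (\ref{q}) and
\begin{equation}
\gamma f_z=2n\frac{u_zu_{z-1}}{u_z+u_{z-1}}+2m\frac{v_zv_{z-i}}{v_z+v_{z-i}} \label{c}
\end{equation}
with
\begin{equation}
f_0=0,\qquad f_1=1,\qquad f_i=i^\gamma:=e^{i\pi\gamma/2}. \label{initial}
\end{equation}
Each value $Z^\gamma(z)$ is rational in $\gamma$ and $i^\gamma$. For complex $\gamma$ it is defined by meromorphic continuation.
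\end{definition}
Here and below, a term with the factor $n=0$ or $m=0$ is omitted.

Agafonov and Bobenko \cite{AB} proved, by means of a discrete Painlev\'e equation, that $Z^\gamma$ is an immersed Schramm pattern for $0<\gamma<2$. For the same exponents Agafonov proved embeddedness \cite{A1} and treated other intersection angles \cite{A2}, and B\"ucking proved rigidity \cite{Bu}. Bobenko and Its \cite[Theorem 1]{BI} showed that for $0<\gamma<2$
\begin{equation}
Z^\gamma(z)=\frac{\Gamma(1-\gamma/2)}{\Gamma(1+\gamma/2)}\Bigl(\frac z2\Bigr)^\gamma\bigl(1+O(|z|^{-2})\bigr),\qquad z\to\infty. \label{as}
\end{equation}

Complex exponents were studied by Ando, Hay, Kajiwara and Masuda \cite{AHKM}. They expressed $Z^\gamma$ through hypergeometric $\tau$-functions for $\gamma\notin2{\bf Z}$, and proved that it is an immersion on the line $\re\gamma=1$, where it is again a Schramm pattern. For general $\gamma$ there is no such pattern, and the immersion property was not expected in \cite{AHKM}. Our main result determines all exponents for which it holds.

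\begin{theorem}\label{main}
Let $\gamma\in{\bf C}$. The problem (\ref{q})--(\ref{initial}) has an immersed solution if and only if $0<\re\gamma<2$, and this solution is $Z^\gamma$. If $\theta$ is the angle of one of its quadrilaterals at an even vertex, and $\kappa$ is the ratio of the lengths of the two sides meeting there, then
\begin{equation}
\Bigl|\theta-\frac\pi2\Bigr|\le\frac\pi2\,|\re\gamma-1|,\qquad |\log\kappa|\le\frac\pi2\,|\im\gamma|. \label{shape}
\end{equation}
Both bounds are attained at the origin.
\end{theorem}

For nonreal $\gamma$ even the smooth map $z^\gamma$ need not be injective on the quadrant, so embeddedness has to be stated for its logarithm. Cut each unit square along the diagonal $[z+1,z+i]$, and let $F$ be the piecewise affine extension of $Z^\gamma$ to the closed quadrant.

\begin{theorem}\label{global}
a) For every $\gamma\in{\bf C}\setminus2{\bf Z}$, formula (\ref{as}) holds and all but finitely many quadrilaterals of $Z^\gamma$ are positive.\\
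b) For $0<\re\gamma<2$, the map $F$ vanishes only at the origin, and a continuous branch of $\log F$ is injective on the rest of the quadrant.
\end{theorem}

Beyond the strip one has to modify the map near the origin. The following definition is from \cite[Section 6]{AB}. The letter $K$ always refers to it, and not to Definition \ref{defZ}.

\begin{definition}\label{defK}
For an integer $K\ge1$, the map $Z^K$ is the solution of (\ref{q}) and of (\ref{c}), with $\gamma=K$ and with denominators cleared, such that
\begin{equation}
f_z=0\ \ (\ell(z)<K),\qquad f_K=1,\qquad f_{K-1+i}=it_K,\quad t_K=\frac{2^{K-1}\Gamma(K/2)^2}{\pi\Gamma(K)}. \label{initK}
\end{equation}
\end{definition}
The quadrilaterals with $\ell(z)<K-1$ collapse by definition. Agafonov and Bobenko proved that $Z^2$ is immersed and conjectured the same for every $K$. Agafonov \cite{A1} suggested that his method might apply to $K>2$, but we know of no published proof.

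\begin{theorem}\label{large}
a) For every $K\ge1$ the map $Z^K$ exists, is unique, and is immersed: all $Q_z$ with $\ell(z)\ge K-1$ are positive.\\
b) Let $2k<\gamma<2k+2$ with an integer $k\ge1$. Then $Z^\gamma$ is an immersion on $\{\ell\ge2k-1\}$, but not on $\{\ell\ge2k-2\}$.
\end{theorem}

In Section \ref{s.hirota} the immersion property is turned into Kirchhoff's law for a network whose potentials are logarithms of complex ``radii''. The main observation, used in Section \ref{s.network}, is that the real and imaginary parts of the potential obey separate maximum principles. Section \ref{s.duality} contains the proofs of Theorem \ref{global} and of the necessity in Theorem \ref{main}. Theorem \ref{large} is proved in Section \ref{s.large}. The only results on $Z^\gamma$ that we take from the literature are those of \cite{AB} and \cite{BI} for $0<\gamma<2$ stated above.

\section{Discrete $Z^\gamma$ via the Hirota equation}\label{s.hirota}

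We use the Hirota variables of \cite{BPD,BMS}. A map $f$ with nonzero edges satisfies (\ref{q}) if and only if there is a nowhere vanishing function $w$ with
\begin{equation}
f_{z+\nu}-f_z=\nu\,w_zw_{z+\nu},\qquad \nu\in\{\pm1,\pm i\}. \label{w}
\end{equation}
Conversely, $w$ defines a map $f$, up to a constant, if and only if
\begin{equation}
w_{z+1+i}(w_{z+i}-iw_{z+1})=w_z(w_{z+1}-iw_{z+i}). \label{H}
\end{equation}
If one bracket in (\ref{H}) vanished, so would the other, forcing $w_{z+1}=0$. Hence a nowhere vanishing solution is determined by its values on the axes. In terms of the diagonal ratios, (\ref{H}) reads
\begin{equation}
\frac{X_z-1}{X_z+1}=i\,\frac{S_z-1}{S_z+1},\qquad S_z=\frac{w_{z+1+i}}{w_z},\quad X_z=\frac{w_{z+i}}{w_{z+1}}. \label{SX}
\end{equation}
This equation is invariant under $w\mapsto1/w$. Since $v_z/u_z=iX_z$, it also gives
\begin{equation}
Q_z\mbox{ is positive}\iff\re X_z>0\iff\re S_z>0. \label{pos}
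\end{equation}
We have $u_z/u_{z-1}=S_{z-1}/X_z$ and $v_z/v_{z-i}=S_{z-i}X_z$. So the denominators in (\ref{c}) do not vanish when the quadrilaterals involved are positive.

For $Z^\gamma$ we normalize $w_0=1$. On the axes (\ref{c}) determines each edge from the preceding ones, and induction gives
\begin{equation}
\begin{gathered}
w_{2k+1}=1,\qquad w_{(2k+1)i}=i^{\gamma-1},\qquad w_{2k}=w_{2ki}=\prod_{j=0}^{k-1}\frac{2j+\gamma}{2j+2-\gamma},\\
\gamma f_{2k}=2k\,w_{2k},\qquad f_{ni}=i^\gamma f_n.
\end{gathered}\label{axes}
\end{equation}
Each $w_z$ is meromorphic in $\gamma$. For $\gamma=1$ we have $w\equiv1$ and $f_z=z$.

For $0<\gamma<2$, the map $Z^\gamma$ is an immersion and the edges at each even vertex have equal lengths \cite[Theorem 1, Proposition 1]{AB}. Thus $|w|=1$ at odd vertices, and by (\ref{SX}) and (\ref{pos}), $w>0$ at even vertices. These positive values are the radii of the circles.

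The Gudermannian function $J=\gd Y$ is defined by
$$
\tan(J/2)=\tanh(Y/2).
$$
It is an odd conformal map of the strip $|\im Y|<\pi/2$ onto the strip $|\re J|<\pi/2$. Let $p,q$ be the even vertices of a unit square with positive image. Define the {\it current} from $p$ to $q$ by
$$
J_{pq}=\gd\Log(w_q/w_p),
$$
where $\Log$ is the principal branch. If $l$ and $r$ are the odd vertices to the left and to the right of the arrow $p\to q$, then (\ref{SX}) says that
\begin{equation}
\frac{w_l}{w_r}=e^{iJ_{pq}},\qquad\mbox{so that}\qquad \frac{f_l-f_p}{f_r-f_p}=ie^{iJ_{pq}}. \label{current}
\end{equation}
Throughout the paper, $\sigma=\pi(\gamma-1)/2$.

\begin{lemma}\label{l.K}
Let $w$ solve (\ref{H}) with the values (\ref{axes}), and let all quadrilaterals be positive. Then $\sum_qJ_{pq}=0$ at every even vertex $p\ne0$, and $J_{0,1+i}\in\sigma+2\pi{\bf Z}$.
\end{lemma}
\begin{pf}
The product of the ratios $w_l/w_r$ around $p\ne0$ equals $1$. On the axes this uses (\ref{axes}). So the sum of the currents lies in $2\pi{\bf Z}$. It has at most four terms, each with $|\re J|<\pi/2$, and therefore vanishes. Finally, $w_i/w_1=e^{i\sigma}$.
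\end{pf}

Denote the right-hand side of (\ref{c}) by $H_z$, and put
$$
I_z=n\,\frac{w_{z+1}-w_{z-1}}{w_{z+1}+w_{z-1}}+m\,\frac{w_{z+i}-w_{z-i}}{w_{z+i}+w_{z-i}}.
$$
\begin{lemma}\label{l.I}
For any discrete conformal map, and any neighbors $p,q\in{\bf Z}^2_+$ at which $H$ and $I$ are defined,
$$
H_q-H_p=(f_q-f_p)(1+I_p+I_q).
$$
\end{lemma}
The computation is given in Appendix A. Since $I_0=0$, we recover for $Z^\gamma$ a known form of the constraint (cf.\ \cite{AHKM}):
\begin{equation}
I_z=0\ \mbox{ for even }z,\qquad I_z=\gamma-1\ \mbox{ for odd }z. \label{I}
\end{equation}

\section{Nonlinear networks and $Z^\gamma$}\label{s.network}

For real radii, Lemma \ref{l.K} is the angle sum equation of \cite{Schramm}. Network arguments were applied to that equation in \cite{Bu}, and uniqueness by monotonicity is classical for real nonlinear networks \cite{Du}. Here we need complex potentials.

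Let $G$ be the graph whose vertices are the even points $z\ne0$ and whose edges are the diagonals of unit squares joining them. It is connected. Every edge lies on a $4$-cycle, which surrounds an odd interior point of the quadrant.

Fix a finite set $V$ of vertices containing $1+i$. We look for a complex function $\rho$ on $G$, with $|\im(\rho_q-\rho_p)|<\pi/2$ on all edges, such that
\begin{equation}
\sum_{q\sim p}\gd(\rho_q-\rho_p)=\sigma\,\delta_{p,1+i}\quad(p\in V),\qquad \rho_p=0\quad(p\notin V). \label{net}
\end{equation}

\begin{lemma}\label{l.cut}
Let $\rho$ be a solution of (\ref{net}). On an edge write $\rho_q-\rho_p=x+iy$ and $\gd(x+iy)=\alpha+i\beta$. Then
$$
|\alpha|+\gd(|x|/3)\le|\re\sigma|,\qquad |\beta|\le|\im\sigma|.
$$
\end{lemma}
\begin{pf}
If $J=\gd Y$, then $e^Y=\tan(\pi/4+J/2)$ and $\gd(iJ)=iY$. Taking moduli in the first identity, and then using the second, we get
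\begin{equation}
\tanh x=\frac{\sin\alpha}{\cosh\beta},\qquad \tanh\beta=\frac{\sin y}{\cosh x}. \label{signs}
\end{equation}
Thus $\alpha$ has the sign of $x$, and $\beta$ has the sign of $y$. Since $\sin\gd x=\tanh x$, also $|\alpha|\ge\gd|x|$.

For real $t$, let $C_t$ be the set of directed edges $p\to q$ with $\re\rho_p<t\le\re\rho_q$. One of the sets $\{\re\rho<t\}$ and $\{\re\rho\ge t\}$ is contained in $V$. Summing (\ref{net}) over that set gives
\begin{equation}
\sum_{C_t}\alpha\le|\re\sigma|, \label{cut}
\end{equation}
and all terms of this sum are positive.

Take an edge $p\to q$ with $x>0$. The other three sides of a $4$-cycle through it form a path from $p$ to $q$. Along one of these sides, $\re\rho$ increases through a subinterval of $(\re\rho_p,\re\rho_q]$ of length at least $x/3$. For $t$ in that subinterval, both this side and the given edge belong to $C_t$. So (\ref{cut}) yields $\alpha+\gd(x/3)\le|\re\sigma|$. The case $x<0$ follows by reversing the edge, and $x=0$ is trivial.

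The argument for (\ref{cut}), applied to $\im\rho$, gives the bound for $\beta$.
\end{pf}

Define a positive continuous function $\varepsilon$ and a domain $\Omega$ by
$$
\varepsilon(t)=\gd\Bigl(\frac13\operatorname{artanh}\frac1{\cosh t}\Bigr),\qquad\varepsilon(0)=\frac\pi2,
$$
$$
\Omega=\{\gamma:\ |\re\sigma|<\pi/2+\varepsilon(\im\sigma)\}.
$$
The set $\Omega$ is open and connected, and it contains the closed strip $0\le\re\gamma\le2$.

\begin{proposition}\label{p.finite}
For $\gamma\in\Omega$ the problem (\ref{net}) has a unique solution, which is holomorphic in $\gamma$. When $\gamma$ ranges over a compact subset of $\Omega$, the currents $\gd(\rho_q-\rho_p)$ stay in a compact subset of the strip $|\re J|<\pi/2$ that is independent of $V$ and of the edge.
\end{proposition}
\begin{pf}
We begin with the last claim. By Lemma \ref{l.cut}, $\beta$ is bounded. Suppose that $|\alpha|\to\pi/2$ along a sequence of solutions and edges whose exponents converge to some $\gamma\in\Omega$. By (\ref{signs}),
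$$
\liminf\tanh|x|\ge1/\cosh(\im\sigma).
$$
Lemma \ref{l.cut} then gives $\pi/2+\varepsilon(\im\sigma)\le|\re\sigma|$, a contradiction.

Next, consider a linear system
$$
\sum_{q\sim p}c_{pq}(d_q-d_p)=0\quad(p\in V),\qquad d_p=0\quad(p\notin V),
$$
with $c_{pq}=c_{qp}$ and $\re c_{pq}>0$. Multiplying by $\bar d_p$ and summing gives $\sum c_{pq}|d_q-d_p|^2=0$, so $d=0$.

The derivative $\gd'Y=1/\cosh Y$ has positive real part on the convex strip $|\im Y|<\pi/2$, and hence so do the difference quotients of $\gd$. Therefore (\ref{net}) has at most one solution, and its Jacobian at a solution is invertible. By the implicit function theorem, the set of $\gamma\in\Omega$ admitting a solution is open, and the solution is holomorphic. This set is closed in $\Omega$ by the compactness just proved. It contains $\gamma=1$, where $\rho=0$. So it equals $\Omega$.
\end{pf}

We now exhaust $G$ and identify the limit.

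\begin{proposition}\label{p.infinite}
For $z\ne0$, the ratios $S_z$ and $X_z$ of $Z^\gamma$ are holomorphic in $\Omega$ and have positive real parts. For each $\gamma\in\Omega$ they tend to $1$ as $z\to\infty$, and the currents on the edges of $G$ satisfy
\begin{equation}
|\re J_{pq}|\le|\re\sigma|,\qquad|\im J_{pq}|\le|\im\sigma|. \label{bounds}
\end{equation}
\end{proposition}
\begin{pf}
Let $\rho^L$ solve (\ref{net}) for $V=\{|z|<L\}$, and let $J^L_{pq}$ be its currents.

Suppose first that $0<\gamma<2$. By Lemma \ref{l.cut} and (\ref{signs}), $\rho^L$ is real. By Lemma \ref{l.K} and $|\sigma|<\pi/2$, the real function $\log w$ satisfies the same equations on $V$. The mean value theorem shows that $d=\rho^L-\log w$ is harmonic on $V$ with respect to positive weights. Taking differences in (\ref{as}), we find for even $z$
$$
\log w_z=\log|u_z|=(\gamma-1)\log|z|+{\rm const}+O(1/|z|).
$$
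So $d$ oscillates by $O(1/L)$ on the outer neighbors of $V$. By the maximum principle the same holds on $V$ together with these neighbors. Hence $J^L_{pq}\to J_{pq}$ as $L\to\infty$. The last formula also shows that $J_{pq}\to0$ as $p\to\infty$.

By Proposition \ref{p.finite} and Vitali's theorem, $J^L_{pq}$ converges on all of $\Omega$. The limit is a holomorphic continuation of $J_{pq}$, takes values in $|\re J|<\pi/2$, and satisfies (\ref{bounds}). The relations
$$
w_q/w_p=\exp(\gd^{-1}J_{pq}),\qquad w_l/w_r=\exp(iJ_{pq})
$$
extend from the interval $(0,2)$ to $\Omega$ by the identity theorem. Their right-hand sides have positive real parts.

Finally, the functions $J_{pq}$ are locally bounded on $\Omega$, uniformly in the edge, and tend to $0$ on $(0,2)$ as $p\to\infty$. By Vitali's theorem they tend to $0$ on $\Omega$.
\end{pf}

Every vertex $z\ne0$ is joined to $1$ or to $2$ by diagonals of squares other than the corner square. Since $w_1=1$ and $w_2=\gamma/(2-\gamma)$, all $w_z$ are finite and nonzero for $\gamma\in\Omega\setminus\{0,2\}$.
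\medskip

\begin{pf}[Proof of Theorem \ref{main}, sufficiency]
Let $0<\re\gamma<2$. The quadrilateral $Q_0$ is positive because $\im i^\gamma>0$, and its current is $\sigma$. All other quadrilaterals are positive by Proposition \ref{p.infinite} and (\ref{pos}). Equations (\ref{q})--(\ref{initial}) hold by analytic continuation. By (\ref{current}),
$$
\theta=\pi/2+\re J_{pq},\qquad|\log\kappa|=|\im J_{pq}|.
$$
So (\ref{shape}) follows from (\ref{bounds}), with equality at the origin.
\end{pf}

\section{Asymptotics of $Z^\gamma$. Duality and inversion}\label{s.duality}

Agafonov and Bobenko \cite[Section 6]{AB} proposed to raise a real exponent by $2$ by inverting the circle pattern and passing to its dual. We need an algebraic version of this construction, which makes sense without circles.

Call the vertices of one parity {\it centers}. Write $w=R$ at the centers and $w=P$ at the other vertices. Suppose that $f$ and a second map $\tilde f$ satisfy
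\begin{equation}
f_q-f_p=\nu R_pP_q,\qquad \tilde f_q-\tilde f_p=\frac{R_p}{\nu P_q} \label{pair}
\end{equation}
for every center $p$ and every neighbor $q=p+\nu$. If $R>0$ and $|P|=1$, one can take $\tilde f=\bar f$. Define $w'=(R',P')$ by
\begin{equation}
R'=\frac{\Delta}{R},\quad\mbox{where }\Delta=f\tilde f-R^2,\qquad P'=\frac{f}{\tilde fP}. \label{BT}
\end{equation}

\begin{lemma}\label{l.BT}
The function $w'$ satisfies (\ref{H}) on every square where it is finite and nonzero.
\end{lemma}
\begin{pf}
Put $g=\tilde f/\Delta$ at the centers and $g=1/f$ elsewhere. By (\ref{pair}),
$$
g_q-g_p=-\frac{R_p(R_p+\nu P_q\tilde f_p)}{f_q\Delta_p}=-\frac{\nu R_pP_q\tilde f_q}{f_q\Delta_p}=-\frac{\nu}{R'_pP'_q}.
$$
So $1/w'$ belongs to the map $-g$ and satisfies (\ref{H}). Then so does $w'$.
\end{pf}

For $f=Z^\gamma$ we take the even vertices as centers and put $\tilde f=\overline{Z^{\bar\gamma}}$, which is meromorphic in $\gamma$. Relations (\ref{pair}) hold for $0<\gamma<2$, hence identically.

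\begin{proposition}\label{p.shift}
As meromorphic functions of the exponent,
$$
w^{(2-\gamma)}=1/w^{(\gamma)},\qquad w^{(\gamma+2)}=(-R',P').
$$
\end{proposition}
\begin{pf}
No value of $w'$ vanishes identically, since for $\gamma=1$ we have $\Delta_z=|z|^2-1\ne0$ at even $z$ and $P'_z=z/\bar z$ at odd $z$. So both sides of each identity solve (\ref{H}), and it suffices to compare them on the axes. The first identity is clear from (\ref{axes}).

For the second, $P'$ equals $1$ and $i^{\gamma+1}$ on the two axes, and
$$
R'_{2k}=R'_{2ki}=R_{2k}\,(4k^2-\gamma^2)/\gamma^2.
$$
Thus $-R'_0=1$ and $R'_{2k+2}/R'_{2k}=(2k+2+\gamma)/(2k-\gamma)$. This is (\ref{axes}) for $\gamma+2$.
\end{pf}

Call an exponent $\gamma\notin2{\bf Z}$ {\it regular} if $w_z$ is finite and nonzero for large $|z|$, and $S_z,X_z\to1$ as $z\to\infty$. Constraint (\ref{I}) turns this qualitative property into a precise one.

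\begin{lemma}\label{l.rate}
If $\gamma$ is regular, then, with $C=2^{1-\gamma}\Gamma(1-\gamma/2)/\Gamma(\gamma/2)$,
$$
R_z=C|z|^{\gamma-1}\bigl(1+O(|z|^{-2})\bigr),\qquad P_z=e^{i(\gamma-1)\arg z}\bigl(1+O(|z|^{-2})\bigr).
$$
\end{lemma}
We postpone the proof to Appendix B.
\medskip

\begin{pf}[Proof of Theorem \ref{global} a)]
Let $\gamma$ be regular. Then $f_z$ is finite for large $|z|$, since it is finite on the axes, and $Q_z$ is positive by (\ref{pos}). With $h(x,y)=2xy/(x+y)$, constraint (\ref{c}) reads
\begin{equation}
\gamma f_z=w_z\bigl(n\,h(w_{z+1},w_{z-1})+im\,h(w_{z+i},w_{z-i})\bigr). \label{cw}
\end{equation}
Insert Lemma \ref{l.rate}. The first order terms cancel in each harmonic mean $h$, and we get
$$
f_z=(C/\gamma)\,z^\gamma\bigl(1+O(|z|^{-2})\bigr).
$$
This is (\ref{as}).

It remains to show that every $\gamma\notin2{\bf Z}$ is regular. For $0\le\re\gamma\le2$ this was proved in Section \ref{s.network}. If $\gamma$ is regular, then so is $2-\gamma$ by Proposition \ref{p.shift}. So is $\bar\gamma$, because by the reflection principle its function $w$ is $(\bar R,1/\bar P)$. Hence $\tilde f_z\sim(C/\gamma)\bar z^{\gamma}$, and (\ref{BT}) gives
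$$
R'_z\sim(C/\gamma^2)|z|^{\gamma+1},\qquad P'_z\sim e^{i(\gamma+1)\arg z}.
$$
By Proposition \ref{p.shift}, $\gamma+2$ is regular. These operations reach all of ${\bf C}\setminus2{\bf Z}$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}, necessity]
Let $f$ be an immersed solution of (\ref{q})--(\ref{initial}). Since $Q_0$ is nondegenerate, $\re\gamma\notin2{\bf Z}$. The function $w$ of $f$ has the values (\ref{axes}), and the recursion (\ref{H}) never divides by zero. So $f=Z^\gamma$. By Theorem \ref{global} a) some of its quadrilaterals are positive, and hence all are.

Sum the equations of Lemma \ref{l.K} over the even vertices of levels $2,\dots,2k$. By (\ref{current}),
$$
J_{0,1+i}=\sum_{\ell(p)=2k}J_{p,p+1+i}=-i\sum_{\ell(p)=2k}\Log\frac{P_{p+i}}{P_{p+1}}.
$$
By Lemma \ref{l.rate}, $P_z=\exp(i(\gamma-1)\arg z+o(1))$. For large $k$ the last sum therefore telescopes, and the right-hand side tends to $\sigma$. Thus $J_{0,1+i}=\sigma$. Since $|\re J_{0,1+i}|<\pi/2$, we get $0<\re\gamma<2$.
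\end{pf}

\begin{pf}[Proof of Theorem \ref{global} b)]
Put $\Phi(s)=F(e^s)$ for $0\le\im s\le\pi/2$. By (\ref{axes}), the rule $\Phi(s+i\pi/2)=i^\gamma\Phi(s)$ extends $\Phi$ continuously to ${\bf C}$. Four positive convex quadrilaterals now meet at each vertex. Their angle sum is a positive multiple of $2\pi$ smaller than $4\pi$. So $\Phi$ is an orientation preserving local homeomorphism.

The function $E(s)=\Phi(s)e^{-\gamma s}$ has period $i\pi/2$, and each of its zeros has index $+1$. As $\re s\to+\infty$, it tends to $C/\gamma\ne0$. For $s=x+iy$ with $x\le-1$ and $0\le y\le\pi/2$, we have
\begin{equation}
\Phi(s)=e^x(\cos y+i^\gamma\sin y). \label{corner}
\end{equation}
The argument of this function increases by $\pi\re\gamma/2$ over one period. So $E$ has winding number zero at both ends of the cylinder ${\bf C}/(i\pi/2){\bf Z}$. It therefore has no zeros, and it has a periodic logarithm.

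Thus $\log\Phi=\gamma s+\log E$ is a local homeomorphism of ${\bf C}$. The periodic function $\re(\gamma^{-1}\log\Phi)$ tends to $\pm\infty$ as $\re s\to\pm\infty$. At $-\infty$ this follows from (\ref{corner}) and $\re\gamma^{-1}>0$. Consequently, on a set where $\log\Phi$ is bounded, $\re s$ is bounded, hence so is $\log E$, and hence so is $s$. So $\log\Phi$ is proper. A proper local homeomorphism of the plane to itself is a homeomorphism.
\end{pf}

\section{Discrete maps $Z^\gamma$ with $\gamma>2$ and $Z^K$}\label{s.large}

Inversion preserves the orientation of a circle pattern as long as no disc contains the origin. We show that the constraint itself guarantees this, except for the innermost layer of circles.

\begin{definition}
Let $\gamma>0$ and let $N\ge0$ be an integer. Take the vertices with $\ell\equiv N\pmod2$ as centers. A $\gamma$-pattern of level $N$ is a pair $f$, $w=(R,P)$ on $\{\ell\ge N-1\}$, related by (\ref{w}), such that $R>0$, $|P|=1$, constraint (\ref{c}) holds for $\ell\ge N$, and $I=0$ at the centers.
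\end{definition}
By (\ref{pos}), all quadrilaterals of such a pattern are positive. By Lemma \ref{l.I}, $I=\gamma-1$ at the vertices with $\ell>N$ that are not centers.

\begin{proposition}\label{p.step}
Formulas (\ref{BT}) with $\tilde f=\bar f$ transform a $\gamma$-pattern of level $N$ into a $(\gamma+2)$-pattern $(f',w')$ of level $N+2$.
\end{proposition}
\begin{pf}
Let $z$ be a vertex with $\ell(z)\ge N+1$ that is not a center. By (\ref{cw}),
$$
f_z=P_z(A+iB),\qquad A=\frac n\gamma\,h(R_{z+1},R_{z-1}),\quad B=\frac m\gamma\,h(R_{z+i},R_{z-i}).
$$
Here $A,B\ge0$ are not both zero. Thus $f_z\ne0$ and $|P'_z|=1$. From (\ref{w}) we get
\begin{equation}
\Delta_{z\pm1}=|f_z|^2\pm2AR_{z\pm1},\qquad\Delta_{z\pm i}=|f_z|^2\pm2BR_{z\pm i}. \label{power}
\end{equation}
Every center with $\ell\ge N+2$ has the form $z+1$ or $z+i$ for such a $z$. So $R'>0$ there, and by Lemma \ref{l.BT}, $w'$ defines a map $f'$ on $\{\ell\ge N+1\}$.

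In Appendix A we check that, for $\ell\ge N+2$,
\begin{equation}
I'=0\ \mbox{ at the centers},\qquad I'=\gamma+1\ \mbox{ elsewhere}. \label{Iprime}
\end{equation}
By Lemma \ref{l.I}, $H'-(\gamma+2)f'$ is constant on this set. Exactly one choice of the additive constant in $f'$ makes it zero.
\end{pf}

\begin{pf}[Proof of Theorem \ref{large} b)]
For $0<\gamma_0<2$, the map $Z^{\gamma_0}$ is a $\gamma_0$-pattern of level $0$. Let $\gamma=\gamma_0+2k$. By induction, Propositions \ref{p.shift} and \ref{p.step} show that $(-1)^kZ^\gamma$ is a $\gamma$-pattern of level $2k$. The additive constants agree at each step because both maps satisfy (\ref{c}) on the real axis. So $Q_z$ is positive for $\ell(z)\ge2k-1$.

On the other hand, $X_{2k-1}>0$, and by (\ref{axes})
$$
\frac{S_{2k-2}}{X_{2k-1}}=\frac{w_{2k}}{w_{2k-2}}=\frac{2k-2+\gamma}{2k-\gamma}<0.
$$
Hence $Q_{2k-2}$ is not positive.
\end{pf}

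\begin{pf}[Proof of Theorem \ref{large} a)]
We construct a $K$-pattern of level $K$ that satisfies (\ref{initK}) on its domain. Its extension by zero solves the problem of Definition \ref{defK}, because each term of the remaining equations has a vanishing factor.

{\it The cases $K=1,2$.} For $K=1$ take $f_z=z$ and $w\equiv1$, with the odd vertices as centers. For $K=2$, as in \cite{AB}, multiply $Z^\gamma$ and its radii by $(2-\gamma)/\gamma$ and let $\gamma\to2$ from below. Since $2\in\Omega$, Proposition \ref{p.infinite} shows that the limit is a $2$-pattern of level $2$. It has $f_1=f_i=0$ and $f_2=1$. From $Z^\gamma(1+i)=1+i\tan(\pi\gamma/4)$ we get $f_{1+i}=2i/\pi=it_2$.

{\it The step $K\to K+2$.} Apply Proposition \ref{p.step}. A center $p$ of level $K$ has a neighbor at which $f=0$, so $\bar f_p=R_p^2/f_p$. For $q=p+\nu$ with $\nu\in\{1,i\}$, this gives
$$
\bar f_q=\frac{R_pf_q}{\nu P_qf_p},\qquad P'_q=\frac{\nu f_p}{R_p}.
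$$
Hence $P'_{p+i}=iP'_{p+1}$. By (\ref{w}) at the center $p+1+i$, it follows that $f'_{p+1}=f'_{p+i}$. So $f'$ is constant on level $K+1$. Since $I'_{K+2}=0$, the constraint at $z=K+2$ reads $f'_{K+2}=f'_{K+2}-f'_{K+1}$. Thus the constant is zero.

We have $R_K=P_{K-1}=1$ and $R_{K-1+i}=t_K$. The equations $I_K=0$ and $I_{K+1}=K-1$ give
$$
P_{K+1}=1,\qquad f_{K+1}=2,\qquad R_{K+2}=K.
$$
Since $P_{K-1}=P_{K+1}$, equation (\ref{SX}) on the squares $K-1$ and $K$ gives $R_{K+1+i}=1/t_K$. Now $P'_{K+1}=1$, and (\ref{power}) with $A=2$, $B=0$ yields
$$
f'_{K+2}=R'_{K+2}=\frac{4(K+1)}K,\qquad f'_{K+1+i}=iR'_{K+1+i}=4it_K.
$$
As $t_{K+2}=Kt_K/(K+1)$, the map $f'/f'_{K+2}$ satisfies (\ref{initK}) for $K+2$.

{\it Uniqueness.} An equation $c(x+y)=2jxy$ with $jy\ne0$ has at most one solution $x$. Also, (\ref{q}) determines a vertex of a quadrilateral from the other three when these are distinct. We compare any solution with ours row by row. Row $0$ is determined by (\ref{c}). Row $1$ is determined by (\ref{q}) and the value $f_{K-1+i}$. For $m\ge1$, the constraint at the points of row $m$ with $\ell\ge K$ determines the points of row $m+1$ with $\ell\ge K+1$. The point of level $K$ in that row, if there is one, is then determined by (\ref{q}).
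\end{pf}

\section*{Appendix A}

{\bf Proof of Lemma \ref{l.I}.} Write $I=na+mb$, where
$$
a_z=\frac{u_z-u_{z-1}}{u_z+u_{z-1}},\qquad b_z=\frac{v_z-v_{z-i}}{v_z+v_{z-i}}.
$$
By symmetry we may take $p=n+im$ and $q=p+1$. Put $u=u_p$. The horizontal terms of $H_q-H_p$ are
$$
(n+1)u(1+a_q)-nu(1-a_p)=u\bigl(1+na_p+(n+1)a_q\bigr).
$$
For $m\ge1$ put $x=u/v_p$ and $y=-u/v_{p-i}$. Define $x',y'$ in the same way from $v_q,v_{q-i}$. Equation (\ref{q}) on the two squares containing the edge gives $x'=(1+x)/(1-x)$ and $y'=(1+y)/(1-y)$. Hence
$$
\frac{h(v_q,v_{q-i})}u-b_q=\frac{2+x'+y'}{x'-y'}=\frac{2-x-y}{x-y}=\frac{h(v_p,v_{p-i})}u+b_p.
$$
So the vertical terms of $H_q-H_p$ equal $um(b_p+b_q)$. \hfill$\square$
\medskip

\noindent{\bf Proof of (\ref{Iprime}).} Write $f=f_z$. If $z$ is not a center, then $R'_{z\pm1}=|f|^2/R_{z\pm1}\pm2A$ by (\ref{power}). Therefore
$$
na'=-na+\frac{2nA\,h(R_{z+1},R_{z-1})}{|f|^2}=-na+\frac{2\gamma A^2}{|f|^2}.
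$$
Likewise $mb'=-mb+2\gamma B^2/|f|^2$. Adding, we get $I'=2\gamma-I=\gamma+1$.

If $z$ is a center, put $R=R_z$ and $P_\pm=P_{z\pm1}$. Then
$$
P'_\pm=\frac{f\pm RP_\pm}{\bar fP_\pm\pm R}.
$$
Over the common denominator, $P'_++P'_-$ has the numerator $\Delta\,(P_++P_-)$, and $P'_+-P'_-$ has the numerator
$$
-(|f|^2+R^2)(P_+-P_-)+2R(\bar fP_+P_--f).
$$
With $\mu=h(u_z,u_{z-1})=2RP_+P_-/(P_++P_-)$, this gives
$$
\Delta\,a'=-(|f|^2+R^2)\,a+\bar f\mu-f\bar\mu.
$$
Replacing $P_\pm$ by $iP_{z\pm i}$ gives the same formula for $b'$, with $\mu=h(v_z,v_{z-i})$. Since $I=0$ and $H=\gamma f$,
$$
\Delta\,I'=-(|f|^2+R^2)\,I+\bar fH-f\bar H=0.\eqno\square
$$

\section*{Appendix B}

{\bf Proof of Lemma \ref{l.rate}.} Put $\varphi_z=(\gamma-1)\log|z|$ for even $z$, and $\varphi_z=i(\gamma-1)\arg z$ for odd $z$. For large $|z|$ define
$$
\xi_z=\Log S_z-(\varphi_{z+1+i}-\varphi_z),\qquad\eta_z=\Log X_z-(\varphi_{z+i}-\varphi_{z+1}).
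$$
Both tend to zero. Set $\xi=0$ outside the quadrant. We show that $\xi$ and $\eta$ are $O(|z|^{-3})$.
\medskip

\noindent{\it Linearization.} Both differences of $\varphi$ above are $O(1/|z|)$. Taylor expansion at the center of the square and the Cauchy--Riemann equations for $\log z$ give
$$
\varphi_{z+i}-\varphi_{z+1}=i(\varphi_{z+1+i}-\varphi_z)+O(|z|^{-3}).
$$
By (\ref{SX}), $\Log X_z=i\gd\Log S_z$, and $\gd Y=Y+O(Y^3)$. Hence
\begin{equation}
\eta_z=i\xi_z(1+o(1))+O(|z|^{-3}). \label{eta}
\end{equation}

At a vertex $p=n+im$ we have
$$
I_p=n\tanh\Bigl(\frac12\Log\frac{w_{p+1}}{w_{p-1}}\Bigr)+m\tanh\Bigl(\frac12\Log\frac{w_{p+i}}{w_{p-i}}\Bigr).
$$
The operator $n\partial_n+m\partial_m$ maps $\log|z|$ to $1$ and $\arg z$ to $0$. So $e^\varphi$ satisfies (\ref{I}) up to $O(|p|^{-2})$, while $w$ satisfies it exactly. We subtract these two relations at $p=z+1$ and at $p=z+i$. The two ratios of $w$ in $I_p$ are
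$$
S_z/X_{z+1},\ \ S_zX_{z-i}\quad(p=z+1),\qquad S_z/X_{z-1},\ \ S_zX_{z+i}\quad(p=z+i).
$$
Using (\ref{eta}) and $\tanh'0=1$, we obtain for $z=n+im$
\begin{align}
\xi_z-\frac{i(n+1)}{n+m+1}\,\xi_{z+1}+\frac{im}{n+m+1}\,\xi_{z-i}&\approx0, \label{lin1}\\
\xi_z-\frac{in}{n+m+1}\,\xi_{z-1}+\frac{i(m+1)}{n+m+1}\,\xi_{z+i}&\approx0. \label{lin2}
\end{align}
Here $\approx$ means equality up to $O(|z|^{-3})$ plus $o(1)$ times the sum of the moduli of the three values of $\xi$ shown. The estimates are uniform as $z\to\infty$ in the closed quadrant.
\medskip

\noindent{\it An estimate along a staircase.} Fix a large $z$ and let $M=\lfloor|z|/4\rfloor$. Put
$$
x_{2k}=\xi_{z+k(1+i)},\qquad x_{2k+1}=\xi_{z+1+k(1+i)}.
$$
Use (\ref{lin1}) for even indices and (\ref{lin2}) for odd ones. The coefficient of $x_{j+1}$ in equation $j$ and that of $x_j$ in equation $j+1$ differ by $O(1/|z|)$. So there are real numbers $c_j\in[-1,1]$ such that
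$$
x_j-i(c_jx_{j+1}+c_{j-1}x_{j-1})\approx0
$$
for each $|j|\le M$ whose lattice point lies in the quadrant. For the other indices $x_j=0$.

Multiply by $2^{-|j|}\bar x_j$, sum over $|j|\le M$, and take real parts. The diagonal terms give
$$
T=\sum_{|j|\le M}2^{-|j|}|x_j|^2.
$$
Up to end terms of size $O(2^{-M})$, the others give
$$
\sum_{j=-M}^{M-1}c_j\bigl(2^{-|j|}-2^{-|j+1|}\bigr)\im(\bar x_jx_{j+1}).
$$
The difference of two consecutive weights has modulus $2^{-1/2}$ times their geometric mean. By the Cauchy--Schwarz inequality the last sum has modulus at most $2^{-1/2}T$. Therefore
$$
\bigl(1-2^{-1/2}-o(1)\bigr)\,T\le O(|z|^{-3})\sqrt T+O(2^{-M}).
$$
It follows that $|\xi_z|\le\sqrt T=O(|z|^{-3})$. By (\ref{eta}), also $\eta_z=O(|z|^{-3})$.
\medskip

\noindent{\it Summation.} Join $z=n+im$ to the point $n+m$ of the real axis by $m$ steps within its level. Each step changes $we^{-\varphi}$ by a factor $e^{-\eta}=1+O(|z|^{-3})$. The total factor is $1+O(|z|^{-2})$. On the axis $w_{2k+1}=1$, and (\ref{axes}) and Stirling's formula give
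$$
w_{2k}=\frac{\Gamma(1-\gamma/2)}{\Gamma(\gamma/2)}\,\frac{\Gamma(k+\gamma/2)}{\Gamma(k+1-\gamma/2)}=C(2k)^{\gamma-1}\bigl(1+O(k^{-2})\bigr).
$$
The term of order $1/k$ is absent because the shifts $\gamma/2$ and $1-\gamma/2$ add up to $1$. This proves the lemma. \hfill$\square$

\end{document}
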